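\documentclass[12pt,reqno]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\textup{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the classification of the Budaghyan-Helleseth commutative semifields: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary determination of the isotopism classes of the Budaghyan-Helleseth commutative semifields. It simplifies the proof in [T. Feng, W. Li, arXiv:1805.01637] and corrects the main theorem stated there, from which the condition $q\equiv1\pmod 4$ has to be removed.
\vspace*{3mm}

\noindent\textbf{Keywords:} commutative semifield, Budaghyan-Helleseth family, isotopism, strong isotopism.
\end{abstract}

\maketitle

\section{Introduction}

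A finite \textit{presemifield} is a finite abelian group with a biadditive multiplication in which the product of two nonzero elements is nonzero. It is a \textit{semifield} if the multiplication has an identity. The subject goes back to Dickson \cite{Dickson}. The additive group is always elementary abelian \cite{Knuth}, so one may take it to be that of a field $\F_{p^n}$. Throughout, $p$ is odd and the multiplication is commutative. These are the presemifields that correspond to planar Dembowski-Ostrom polynomials \cite{CH}.

An \textit{isotopism} from $(\F_{p^n},+,\ast)$ to $(\F_{p^n},+,\ast')$ is a triple $(M,N,L)$ of additive permutations with $L(x\ast y)=M(x)\ast' N(y)$ for all $x,y$. It is \textit{strong} if $M=N$. Two presemifields joined by a (strong) isotopism are called \textit{(strongly) isotopic}.

The presemifields $BH(q,l,d)$ of order $q^{2l}$, defined in Section 2, are due to Budaghyan and Helleseth \cite{BH08,BH11} and, independently, to Zha and Wang \cite{ZW}. Bierbrauer \cite{Bier} unified the constructions. Marino and Polverino computed the nuclei \cite{MPnuc} and showed that the family contains the LMPTB semifields up to isotopism \cite{MP}. The isotopism problem inside the family was treated by Feng and Li \cite{FL}. Their Theorem 4.1 asserts that, for $0<d,d'<l$ and $d\ne d'$, the presemifields $BH(q,l,d)$ and $BH(q,l,d')$ are isotopic exactly when $d'=l-d$, $l$ is even and $q\equiv 1\pmod 4$. Their proof classifies the strong isotopisms first, and then passes to general isotopisms through the explicit middle nucleus and a theorem of Coulter and Henderson \cite{CH}. Later, G\"olo\u{g}lu and K\"olsch \cite{GK} developed a general approach to such problems, based on Zsigmondy primes and Sylow subgroups of the autotopism group.

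In this paper, we classify the family using only linearized polynomials and the nondegeneracy of the trace form. \textbf{The theorem of \cite{FL} is false as stated when $q\equiv3\pmod4$ and $l>2$ is even}: for instance, $BH(3,4,1)$ and $BH(3,4,3)$ are isotopic. We prove it in all other cases, and we prove the correct statement in this one. Section 2 fixes the notation. Section 3 shows that isotopy forces $d'\in\{d,l-d\}$, and Section 4 gives an isotopism for $d'=l-d$. As a result, for every odd $q$ and every $l>2$, with $\phi$ denoting Euler's function, the presemifields $BH(q,l,d)$ form
\begin{enumerate}
\item[(i)] $\phi(l)/2$ isotopism classes, whatever the parity of $l$;
\item[(ii)] $\phi(l)$ strong isotopism classes if $l$ is even, and $\phi(l)/2$ if $l$ is odd.
\end{enumerate}

Our references to \cite{FL} are to the arXiv text; we have not seen the journal version. The total number of classes quoted from Feng and Li in \cite[Section 3.4]{GK} agrees with (i) and not with the arXiv text, so we claim no priority for that number. Also, Andreoli et al.\ \cite{ABC} found by computer that the isotopism class of each $BH(3,4,d)$ splits into two strong isotopism classes, in accordance with our result.

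\section{Preliminaries}

The following notation is kept for the whole paper. Let $q=p^h$ with $p$ an odd prime, let $l>1$, and put
\[
m=lh,\qquad E=\F_{q^{2l}},\qquad F=\F_{q^l},\qquad \bar x=x^{q^l},\qquad \tr(x)=x+\bar x .
\]
Choose a nonsquare $\beta\in E$ and an element $\omega\in E^*$ with $\bar\omega=-\omega$, so that $E=F\oplus F\omega$. The parameters $d$ and $d'$ are always positive integers coprime to $l$ and of parity opposite to that of $l$. Define
\[
A(x,y)=\tr(\bar xy),\qquad f_d(x,y)=\tr(\beta x^{q^d}y).
\]
Then $BH(q,l,d)$ is the presemifield $(E,+,\ast_d)$ with
\begin{equation}\label{mult}
x\ast_d y=A(x,y)+\big(f_d(x,y)+f_d(y,x)\big)\,\omega .
\end{equation}
Call a biadditive map $G$ on $E\times E$ \textit{nondegenerate} if $G(x,\cdot)\ne0$ and $G(\cdot,x)\neq0$ for every $x\ne0$. Since $\tr(xy)$ is nondegenerate, so are $A$ and $f_d$. Moreover, $A$ is symmetric.

The next lemma is known, cf.\ \cite{Bier,FL}. Its only role is to show that we see the whole family when we fix $\beta,\omega$ and take $0<d<l$.

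\begin{lemma}\label{norm}
The strong isotopism class of $BH(q,l,d)$ does not depend on $\omega$ or $\beta$. For $0<d<2l$, it is unchanged when $d$ is replaced by $2l-d$.
\end{lemma}
\begin{proof}
We may apply any additive permutation of $F$ to either coordinate in Eqn.~\eqref{mult}. This deals with $\omega$, which is unique up to a factor in $F^*$.

Modulo a common divisor of $q^d+1$ and $q^l+1$ we have $(-1)^l\equiv q^{dl}\equiv(-1)^d$, so $\gcd(q^d+1,q^l+1)=2$. Thus every square in the cyclic group $E^*/F^*$ of order $q^l+1$ is a $(q^d+1)$-th power, and every nonsquare of $E$ has the form $\beta'=a\beta b^{q^d+1}$ with $a\in F^*$, $b\in E^*$. Now $A(bx,by)=b\bar b\,A(x,y)$ and $a f_d(bx,by)=\tr(\beta'x^{q^d}y)$, which deals with $\beta$.

The last claim follows from $f_d(x,y)^{q^{2l-d}}=\tr(\beta^{q^{2l-d}}y^{q^{2l-d}}x)$.
\end{proof}

Additive maps $M:E\to E$ and biadditive maps $G:E\times E\to E$ have unique expressions
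\[
M(x)=\sum_{k} a_kx^{p^k},\qquad G(x,y)=\sum_{k,k'} c_{k,k'}x^{p^k}y^{p^{k'}}\qquad(k,k'\in\mathbb{Z}/2m\mathbb{Z}),
\]
with coefficients in $E$. We group the terms by their indices \emph{modulo $m$}. For $i,j\in\mathbb{Z}/m\mathbb{Z}$, let $M_i$ be the sum of the terms of $M$ with $k\equiv i$, and let $G_{i,j}$ be the sum of the terms of $G$ with $(k,k')\equiv(i,j)$. We call these the \textit{components}, and we say that $G$ has \textit{type} $(i,j)$ if $G=G_{i,j}$. Conjugation adds $m$ to the indices, so it preserves types. Hence, for additive maps $M$ and $N$,
\begin{equation}\label{types}
\begin{array}{ll}
A(M_i(x),N_j(y))&\text{has type }(i,\,j),\\
f_d(M_i(x),N_j(y))&\text{has type }(i+dh,\,j),\\
f_d(N_j(y),M_i(x))&\text{has type }(i,\,j+dh).
\end{array}
\end{equation}

\section{Isotopisms among the Budaghyan-Helleseth presemifields}

This section gives the necessary conditions. Only part (i) below is needed for the main theorem. Part (ii) is the classification in \cite[Theorem 3.1]{FL}, which the same method recovers.

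\begin{thm}\label{nec}
Let $0<d,d'<l$.
\begin{enumerate}
\item[(i)] If $BH(q,l,d)$ and $BH(q,l,d')$ are isotopic, then $d'=d$ or $d'=l-d$.
\item[(ii)] If they are strongly isotopic, then $d'=d$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. For $l=2$ we have $d=d'=1$, so assume that $l>2$. Put $s=dh$ and $t=d'h$. Since $\gcd(d,l)=1$, the residues $0,s,-s$ are distinct modulo $m$. Let $(M,N,L)$ be an isotopism, and write
\begin{equation}\label{iso}
L(x\ast_dy)=M(x)\ast_{d'}N(y)=P(x,y)+Q(x,y)\,\omega
\end{equation}
with $P$ and $Q$ taking values in $F$. The first expression shows that $P$ and $Q$ are symmetric. The second, with Eqns.~\eqref{mult} and \eqref{types}, gives their components:
\begin{align}
P_{i,j}(x,y)&=A(M_i(x),N_j(y)),\label{P}\\
Q_{i,j}(x,y)&=f_{d'}(M_{i-t}(x),N_j(y))+f_{d'}(N_{j-t}(y),M_i(x)).\label{Q}
\end{align}
As in \cite{FL}, the starting point is that few index differences can occur in $L(x\ast_d y)$. The additional point is that a component which does not vanish is nondegenerate.

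\begin{lemma}\label{comp}
Let $G$ be $P$ or $Q$. Then $G_{i,j}=0$ unless $i-j\in\{0,s,-s\}$. In these three cases, $G_{i,j}$ is a constant multiple of
\[
A(x,y)^{p^j},\qquad f_d(x,y)^{p^j},\qquad f_d(y,x)^{p^i}
\]
respectively. In particular, each $G_{i,j}$ is either zero or nondegenerate.
\end{lemma}
\begin{proof}
Each coordinate of $L(a+b\omega)$ is an additive map $F\times F\to F$ of $(a,b)$, so it has the form $\sum_{k=0}^{m-1}(u_ka^{p^k}+v_kb^{p^k})$. Therefore
\[
G(x,y)=\sum_{k=0}^{m-1}\Big(u_kA(x,y)^{p^k}+v_kf_d(x,y)^{p^k}+v_kf_d(y,x)^{p^k}\Big).
\]
The three summands with index $k$ have types $(k,k)$, $(k+s,k)$ and $(k,k+s)$. These $3m$ types are distinct, so the summands are the components of $G$.
\end{proof}

\begin{lemma}\label{perm}
If $M_i\ne0$, then $N_i$ is a permutation of $E$.
\end{lemma}
\begin{proof}
Since $N$ is onto and $A$ is nondegenerate, $A(M_i(x),N(y))=\sum_jP_{i,j}(x,y)$ is not the zero map. Take $j$ with $P_{i,j}\ne0$. As $P$ is symmetric, $P_{j,i}\neq0$ too. By Lemma \ref{comp}, $P_{j,i}(x,y)=A(M_j(x),N_i(y))$ is then nondegenerate, so $N_i$ has trivial kernel.
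\end{proof}

We can now prove part (i). Choose $i$ with $M_i\ne0$, so that $N_i$ is a permutation. Suppose that $d'\notin\{d,l-d\}$. Then $t\not\equiv0,\pm s\pmod m$, and $P_{i+t,i}=Q_{i+t,i}=0$ by Lemma \ref{comp}. By Eqn.~\eqref{P}, the first equality says that $A(M_{i+t}(x),N_i(y))=0$ for all $x,y$, so $M_{i+t}=0$. Eqn.~\eqref{Q} now reduces to
\begin{equation}\label{key}
Q_{i+t,i}(x,y)=f_{d'}(M_i(x),N_i(y)).
\end{equation}
This is not the zero map, because $M_i\ne0$, $N_i$ is onto and $f_{d'}$ is nondegenerate. The contradiction proves (i).

For part (ii), suppose that $M=N$ and $d'=l-d$. The parity conditions make $l$ even, so $l\ge4$ and $2t\not\equiv0,\pm s\pmod m$. Hence $P_{i+2t,i}=0$, and $M_i\ne0$ implies $M_{i+2t}=0$ as above. Replacing $i$ by $i+t$ if necessary, we get $M_i\ne0$ and $M_{i+t}=0$, so Eqn.~\eqref{key} holds again. Write $M_i(x)=ax^{p^k}+b\bar x^{p^k}$. The coefficient of $x^{p^k}y^{p^k}$ in $P_{i,i}$ is $2a\bar b$ by Eqn.~\eqref{P}, and it is zero by Lemma \ref{comp}. So $M_i$ is a monomial, say $ax^{p^k}$ after renaming, and $x^{p^{k+t}}y^{p^k}$ occurs in Eqn.~\eqref{key}. By Lemma \ref{comp}, the monomials of $Q_{i+t,i}$ have the form $x^{p^{e}}y^{p^{e+s}}$. Thus $2m$ divides $s+t=m$, which is absurd. Theorem \ref{nec} is proved.

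\section{Isotopism classes of the Budaghyan-Helleseth presemifields}

We come to the main theorem.

\begin{thm}\label{main}
Let $q$ be any odd prime power and $0<d,d'<l$. Then $BH(q,l,d)$ and $BH(q,l,d')$ are isotopic if and only if either (i) $d'=d$, or (ii) $l$ is even and $d'=l-d$.
\end{thm}

If $d'=l-d$, then $l$ is even by the parity conditions, so necessity is Theorem \ref{nec}(i). It remains to construct an isotopism in case (ii), which takes two lemmas. Let $l$ be even, and put $r=q^d$ and $T(x)=\bar\beta\bar x^{r}$. Directly from the definitions,
\begin{equation}\label{adj}
f_d(x,y)=A(T(x),y),\qquad f_{l-d}(x,y)^r=A\big(x,(\beta y)^r\big).
\end{equation}
So we look for maps that conjugate $T$ to $x\mapsto(\beta x)^r$. That conjugate semilinear maps lead to isotopic semifields is an idea of Kantor and Liebler \cite{KL}, in the setting of cyclic semifields; see also \cite{Kol}. Maps of the shape $ax+b\bar x$ are used in \cite{FL} for $q\equiv1\pmod4$.

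\begin{lemma}\label{uc}
There exists $u\in E^*$ with $u^{r^2-1}=\bar\beta/\beta$. The element $c=u\bar u-(u\bar u)^r$ of $F$ satisfies $c\ne0$ and $c^r=-c$.
\end{lemma}
\begin{proof}
We have $\gcd(r^2-1,q^{2l}-1)=q^2-1$, and this divides $q^l-1$ because $l$ is even. So $\bar\beta/\beta=\beta^{q^l-1}$ is an $(r^2-1)$-th power in $E^*$. As $\beta$ is a nonsquare,
\[
(u\bar u)^{(r^2-1)/2}=\big(u^{r^2-1}\big)^{(q^l+1)/2}=\beta^{(q^{2l}-1)/2}=-1 .
\]
Squaring gives $(u\bar u)^{r^2}=u\bar u$, so $c^r=-c$. Since $r-1$ divides $(r^2-1)/2$, we also get $(u\bar u)^{r-1}\ne1$, so $c\ne0$.
\end{proof}

With these $u$ and $c$, define
\[
M(x)=\frac{ux+u^r\bar x}{\beta},\qquad N(x)=\frac{ux-u^r\bar x}{c\beta},\qquad \lambda=\frac1{\beta\bar\beta}\in F^*.
\]

\begin{lemma}\label{MN}
For all $x,y\in E$ we have
\[
A(M(x),N(y))=\lambda A(x,y),\quad M(T(x))=(\beta M(x))^r,\quad N(T(x))=(\beta N(x))^r .
\]
In particular, $M$ and $N$ are permutations of $E$.
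\end{lemma}
\begin{proof}
Put $z=u\bar u^rxy$. Then
\[
(\bar u\bar x+\bar u^rx)(uy-u^r\bar y)=u\bar u\,\bar xy-(u\bar u)^r\,x\bar y+z-\bar z ,
\]
whose trace is $cA(x,y)$. This is the first identity. As $A$ is nondegenerate, it shows that $M$ and $N$ are injective. Next, $u\bar\beta/\beta=u^{r^2}$ gives
\[
M(T(x))=u^{r^2}\bar x^r+u^rx^r=(ux+u^r\bar x)^r,
\]
and, using $c^r=-c$ as well,
\[
N(T(x))=\frac{u^{r^2}\bar x^r-u^rx^r}{c}=\Big(\frac{ux-u^r\bar x}{c}\Big)^r.\qedhere
\]
\end{proof}

To finish the proof, combine Eqn.~\eqref{adj} with Lemma \ref{MN}:
\begin{align*}
f_{l-d}(M(x),N(y))^r&=A\big(M(x),N(T(y))\big)=\lambda A(x,T(y))=\lambda f_d(y,x),\\
f_{l-d}(N(y),M(x))^r&=A\big(N(y),M(T(x))\big)=\lambda A(T(x),y)=\lambda f_d(x,y).
\end{align*}
On $F$, the inverse of $b\mapsto b^r$ is $b\mapsto b^{q^{l-d}}$. Hence $M(x)\ast_{l-d}N(y)=L(x\ast_dy)$, where $L$ is the additive permutation
\[
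L(a+b\omega)=\lambda a+(\lambda b)^{q^{l-d}}\omega\qquad(a,b\in F).
\]
This proves Theorem \ref{main}.
\vspace*{3mm}

Here is the smallest counterexample to \cite[Theorem 4.1]{FL}. Take $q=3$, $l=4$, $d=1$, and let $\beta\in\F_{3^8}$ have order $32$. It is a nonsquare since $3^8-1=32\cdot205$. As $\bar\beta=-\beta$, we may take $\omega=\beta$ and $u=\beta^2$. Then
\[
M(x)=\beta x+\beta^5x^{81},\quad N(x)=\frac{\beta x-\beta^5x^{81}}{\beta^4-\beta^{12}},\quad
L(a+b\beta)=-\frac{a}{\beta^2}-\Big(\frac{b}{\beta^2}\Big)^{27}\beta
\]
is an isotopism from $BH(3,4,1)$ to $BH(3,4,3)$. In \cite{FL}, the congruence $q\equiv1\pmod4$ is derived from the claim, made after Lemma 4.8 by analogy with that lemma, that a certain parameter $a$ is zero. The analogy fails. In the notation used there, with $i=0$, the two displayed equations reduce to $(\beta b_0^{q^{l-d}+1})^{q^l-1}=\xi^{q^{l-d}-q^l}$, which does not involve $a$.

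Finally, we count the classes for $l>2$. If $l$ is even, there are $\phi(l)$ admissible values $0<d<l$, and Theorem \ref{main} groups them into the pairs $\{d,l-d\}$. If $l$ is odd, there are $\phi(l)/2$ admissible values, and no two give isotopic presemifields. Together with Lemma \ref{norm} and Theorem \ref{nec}(ii), this shows that
\begin{enumerate}
\item[(1)] the number of isotopism classes is $\phi(l)/2$ for every odd $q$;
\item[(2)] the number of strong isotopism classes is $\phi(l)$ for even $l$ and $\phi(l)/2$ for odd $l$.
\end{enumerate}
For $l=2$ there is a single class. The proof of Theorem \ref{nec}(i) applies unchanged when the second presemifield is $BH(p^{h'},l',d')$ with $l'h'=m$ and $t=d'h'$. It gives $t\equiv\pm s\pmod m$, whence $h'=\gcd(t,m)=\gcd(s,m)=h$. Summing over the divisors $l>1$ of $m$, we find $\lfloor m/2\rfloor$ isotopism classes of order $p^{2m}$, which is the number recorded in \cite{GK}.

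\end{document}
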